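\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sa}{\mathrm S_\alpha}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

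\title{Coarse and Lipschitz universality from coordinate lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete separable metric space containing bi-Lipschitz, respectively coarse, copies of all Schreier metric spaces is known to be universal in the same category. We show that copies are not needed. It suffices to have Lipschitz maps whose lower estimate holds on pairs of points that differ in a single coordinate. For Banach space targets the test spaces can be taken bounded, and we obtain a concentration inequality that holds exactly in the separable Banach spaces which are not coarsely universal. We deduce that every uniformly universal Banach space is coarsely universal, that the failure of coarse universality is a three-space property, and that for $1\le p<\infty$ the space $\ell_p(X)$ is coarsely universal only if $X$ is.
\end{abstract}

\maketitle
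\tableofcontents

\section{Introduction}

Call a metric space \emph{Lipschitz}, \emph{coarsely} or \emph{uniformly universal} if every separable metric space admits an embedding of that type into it. By Aharoni's theorem \cite{Aha}, this is the same as containing a copy of $c_0$. Bourgain \cite{Bou} showed that linear universality of a separable Banach space can be tested on reflexive spaces, and Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} found a metric counterpart. Their test spaces are the subsets $\Sa(\E)$ of $c_0$ formed by the vectors with coordinates in $\E\subset\R$ and support in the Schreier family $\Sa$. They proved that a complete separable metric space containing bi-Lipschitz copies of $\Sa(\Q)$ for all $\alpha<\omega_1$ is Lipschitz universal. Under MA+$\neg$CH they proved the coarse version, with $\Sa(\Z)$ in place of $\Sa(\Q)$. Baudier and Rosendal \cite{BR} removed the extra axioms, by a method that also covers uniform embeddings.

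All these results assume a lower estimate for \emph{every} pair of points. The linear theory asks for much less. By the theorem of Bessaga and Pe\l czy\'nski \cite{BP}, a Banach space $X$ contains $c_0$ as soon as some bounded operator $T\colon c_0\to X$ satisfies $\inf_n\|Te_n\|>0$. Metric universality cannot be reduced to this criterion: there are coarsely universal separable duals \cite{Sar}, and Lipschitz universal Banach spaces with no linear copy of $c_0$ \cite{OAI}. Nevertheless, the criterion has a purely metric form. For a map $f$ from a subset $D$ of $c_0$ into a metric space, and $t>0$, put
\[
\gamma_f(t)=\inf\big\{d\big(f(x),f(x+te_n)\big):\ n\in\N,\ x\in D,\ x+te_n\in D,\ x_n=0\big\},
\]
with $\inf\emptyset=\infty$. Our first theorem strengthens Theorems A and B of \cite{BLMS} and the theorem of \cite{BR}. Like everything below, it is proved in ZFC.

\begin{thmAlfa}\label{T:A}
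Let $M$ be a complete separable metric space.
\begin{enumerate}
\item If for every $\alpha<\omega_1$ there is a Lipschitz map $f\colon\Sa(\Q)\to M$ with $\inf_{t>0}\gamma_f(t)/t>0$, then $M$ is Lipschitz universal.
\item If for every $\alpha<\omega_1$ there is a Lipschitz map $f\colon\Sa(\Z)\to M$ with $\sup_{k\in\N}\gamma_f(k)=\infty$, then $M$ is coarsely universal.
\item If for every $\alpha<\omega_1$ there is a uniformly continuous map $f\colon\Sa(\Q)\to M$ with $\gamma_f(t)>0$ for all $t>0$, then $M$ is uniformly universal.
\end{enumerate}
\end{thmAlfa}

Starting with Kalton's property $\mathcal Q$ \cite{Kal}, concentration inequalities have been a main tool for proving that a Banach space is not coarsely universal. Property $\mathcal Q$ is sufficient for this but not necessary; see \cite{JKS} for a discussion and further obstructions. The following inequality is both necessary and sufficient. As in the metric cotype inequality of Mendel and Naor \cite{MN}, it compares long moves in one coordinate with short moves in all coordinates at once. We write $\I_k=\{0,1,\dots,k\}$.

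\begin{thmAlfa}\label{T:B}
A separable Banach space $X$ fails to be coarsely universal if and only if there are $\alpha<\omega_1$ and $C>0$ such that
\begin{equation}\label{E:conc}
\gamma_f(k)\le C\,\Lip(f)
\end{equation}
for all $k\in\N$ and all Lipschitz maps $f\colon\Sa(\I_k)\to X$.
\end{thmAlfa}

For Banach space targets, bounded test spaces also suffice in the other two categories.

\begin{thmAlfa}\label{T:C}
Let $X$ be a separable Banach space and let $\E=\Q\cap[0,1]$.
\begin{enumerate}
\item If for every $\alpha<\omega_1$ there is a uniformly continuous map $f\colon\Sa(\E)\to X$ with $\gamma_f(1)>0$, then every separable metric space has an embedding into $X$ that is both uniform and coarse.
\item If for every $\alpha<\omega_1$ there is a Lipschitz map $f\colon\Sa(\E)\to X$ with $\inf_{t>0}\gamma_f(t)/t>0$, then $X$ is Lipschitz universal.
\end{enumerate}
In particular, every uniformly universal Banach space is coarsely universal.
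\end{thmAlfa}

Rosendal \cite{Ros} showed that a uniformly continuous uncollapsed map from a Banach space into $X$ yields a simultaneously uniform and coarse embedding into $\ell_p(X)$. Problem 3.7 of \cite{BS} (see also \cite{Bra}) asks, among other things, whether one can stay in $X$, and whether a coarse solvent map can be replaced by a coarse embedding. Theorems \ref{T:C} and \ref{T:A} answer both questions positively when the domain is $c_0$.

In the last part of the paper we use the concentration inequality to prove permanence properties. No separability is assumed here.

\begin{thmAlfa}\label{T:D}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ is coarsely universal and $Y$ is a closed subspace of $X$, then $Y$ or $X/Y$ is coarsely universal.
\item If $\ell_p(X)$ is coarsely universal for some $1\le p<\infty$, then so is $X$.
\end{enumerate}
\end{thmAlfa}

The passage from the Schreier hierarchy to a single map on $c_0$ is the boundedness argument of \cite{BLMS,BR}. The main new step is Theorem \ref{T:core}, which builds an embedding out of a map that only expands coordinate lines.

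\section{Preliminaries}

\subsection{Moduli and notation}
Banach spaces are real. For a map $f$ between metric spaces let
\[
\omega_f(t)=\sup_{d(x,y)\le t}d(f(x),f(y)),\qquad \rho_f(t)=\inf_{d(x,y)\ge t}d(f(x),f(y)).
\]
Then $f$ is a coarse embedding if $\omega_f$ is finite and $\lim_{t\to\infty}\rho_f(t)=\infty$. It is a uniform embedding if $\lim_{t\to0}\omega_f(t)=0$ and $\rho_f(t)>0$ for $t>0$.

For $0\in\E\subset\R$, let $c_{00}(\E)$ be the set of finitely supported $\E$-valued sequences with the supremum metric. We put $c_{00}=c_{00}(\R)$ and $G_k=c_{00}(\I_k)$. The metrics of $c_{00}(\Z)$ and $G_k$ are graph metrics, so $\Lip(f)=\omega_f(1)$ for maps defined on them. Products carry the maximum metric.

For $x\in c_{00}$, the vector $x^{n,a}$ is obtained by replacing $x_n$ with $a$, and $\hat x$ is the non-increasing sequence $\hat x_n=\max_{m\ge n}x_m$. For $r\ge0$, the map $T_r$ truncates each coordinate to $[-r,r]$. It is additive on disjointly supported vectors, and
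\begin{equation}\label{E:trunc}
\|T_rx-T_{r'}x'\|\le\max\{|r-r'|,\|x-x'\|\}.
\end{equation}

\subsection{Schreier metric spaces and boundedness}
A hereditary family $\cG$ of finite subsets of $\N$ is regarded as a tree of increasing sequences, and $\cG(\E)$ is the set of $x\in c_{00}(\E)$ with support in $\cG$. All we use about $\Sa$ is that it is hereditary and well founded, of order $\omega^\alpha+1$. The next lemma follows the idea of \cite{BR} of letting the moduli vary inside the descriptive set theoretic argument. Here $\Q_+=\Q\cap(0,\infty)$.

\begin{lem}\label{L:bound}
Let $M$ be a complete separable metric space and $0\in\E\subset\Q$. Let $\cP$ be a Borel set of pairs $(\gamma,\omega)$ of functions from $\Q_+$ to $[0,\infty]$, stable under increasing $\gamma$ and decreasing $\omega$. Suppose that for uncountably many $\alpha<\omega_1$ some $f\colon\Sa(\E)\to M$ satisfies $(\gamma_f,\omega_f)\in\cP$. Then so does some $f\colon c_{00}(\E)\to M$.
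\end{lem}

\begin{proof}
Consider the pairs $(\cG,f)$ in the Polish space $2^{[\N]^{<\omega}}\times M^{c_{00}(\E)}$ such that $\cG$ is hereditary and the moduli of $f|_{\cG(\E)}$ lie in $\cP$. The moduli are countable infima and suprema of Borel functions, so these pairs form a Borel set. Its first projection is an analytic set of trees containing uncountably many $\Sa$. An analytic set of well founded trees has orders bounded below $\omega_1$ \cite[Section 31.A]{Kec}. Hence, for one of our pairs $(\cG,f)$, the tree $\cG$ has an infinite branch $n_1<n_2<\cdots$. The map $x\mapsto f(\sum_ix_ie_{n_i})$ is as required.
\end{proof}

\subsection{Ramsey theoretic tools}
Let $\U$ be the Urysohn space. It contains an isometric copy of every separable metric space, and isometries between its finite subsets extend to elements of its isometry group $\Iso(\U)$. This group carries the topology of pointwise convergence.

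\begin{thm}[Pestov \cite{Pes}]\label{T:Pestov}
Every continuous action of $\Iso(\U)$ on a non-empty compact Hausdorff space has a fixed point.
\end{thm}

A surjection $\sigma$ from $\N$ onto $\N$, or onto $\{1,\dots,l\}$, is \emph{rigid} if $\min\sigma^{-1}(i)$ increases with $i$. Compositions of rigid surjections are rigid.

\begin{thm}[Carlson and Simpson \cite{CS}]\label{T:CS}
For every finite Borel coloring of the rigid surjections $\pi\colon\N\to\{1,\dots,l\}$, there is a rigid surjection $\sigma\colon\N\to\N$ such that all the maps $\pi\circ\sigma$ have the same color.
\end{thm}

In the interlacing graph on $[\N]^k$, distinct sets $\bar m,\bar n$ are adjacent if $m_1\le n_1\le\dots\le m_k\le n_k$, or vice versa. We need the fact that lattices without $c_0$ have property $\mathcal Q$.

\begin{thm}[Kalton {\cite[Theorem 3.8 and Corollary 4.3]{Kal}}]\label{T:Kalton}
Let $U$ be a separable Banach lattice with no subspace isomorphic to $c_0$. There is a constant $C_U$ such that, for every $k$ and every $1$-Lipschitz map $g\colon[\N]^k\to U$, some infinite $\M\subset\N$ satisfies $\diam g([\M]^k)\le C_U$. In particular, $U$ is not coarsely universal.
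\end{thm}

\section{Metric universality via idempotent ultrafilters}

For a map $f$ from $c_0$ into a metric space and $t>0$, put
\[
\delta_f(t)=\limsup_{n\to\infty}\ \inf_{x\in c_{00},\ \hat x_{n+1}\ge t}\ \diam\{f(x^{n,a}):|a|\le t\}.
\]
This function is non-decreasing, and $\gamma_f(s)\le\delta_f(t)\le\omega_f(2t)$ for $s\le t$. The upper limit and the restriction $\hat x_{n+1}\ge t$ will matter in Section \ref{S:Banach}.

\begin{thm}\label{T:core}
Let $f\colon c_0\to M$ be uniformly continuous, let $E$ be a separable metric space, and let $\e>0$. There is a $1$-Lipschitz map $\Phi\colon E\to c_0$ such that for all distinct $u,v\in E$,
\[
d\big(f(\Phi(u)),f(\Phi(v))\big)\ge\frac1{2+\e}\,\delta_f\Big(\frac{d(u,v)}{3+\e}\Big).
\]
\end{thm}

The idea is as follows. If $d(f(x),f(y))$ hardly changes as $x$ runs along a coordinate segment, then it is at least about half the diameter of the image of that segment. Such coordinates are plentiful, because a Lipschitz function on a cube has gradient bounded in $\ell_1$; this fact also underlies \cite{Aus}. The difficulty is that finitely many coordinates of $\Phi$ must serve infinitely many pairs $(u,v)$. We deal with it by the Galvin--Glazer method of idempotent ultrafilters, which Gowers \cite{Gow} applied to Lipschitz functions on $c_0$.

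\subsection{Blocks and flat ultrafilters}
A \emph{block} is a $1$-Lipschitz map $b\colon\U\to c_{00}$ for which there is $N(b)\in\N$ such that every $b(u)$ is supported in $[1,N(b)]$ and has $N(b)$-th coordinate equal to $N(b)$. We write $N<b$ if every $b(u)$ vanishes on $[1,N]$, and $b<b'$ if $N(b)<b'$. In the latter case $b+b'$ is a block.

Let $\Gamma$ be the compact space of ultrafilters on the set of blocks that contain $\{b:N<b\}$ for every $N$. For $p,q\in\Gamma$ define $p+q\in\Gamma$ by
\[
\lim_{b\to p+q}F(b)=\lim_{b\to p}\lim_{b'\to q}F(b+b')\qquad(F\text{ bounded}).
\]
This operation is associative and continuous in $p$. By the Ellis--Numakura lemma, every non-empty closed subsemigroup of $\Gamma$ contains an idempotent (see \cite[Chapter 2]{Tod}).

Let $\cT$ be the set of bounded uniformly continuous real functions on $c_{00}\times c_{00}$. Given $g\in\cT$, $u,v\in\U$, an infinite $J\subset\N$ and $\e>0$, let $\cA(g,u,v,J,\e)$ be the set of blocks $b$ for which some $j\in J$ with $j<N(b)$ satisfies
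\[
\max_{|a|\le d(u,v)}\big|g\big(b(u)^{j,a},b(v)\big)-g\big(b(u),b(v)\big)\big|<\e.
\]
We call $p\in\Gamma$ \emph{flat} if it contains all these sets. We call it \emph{homogeneous} if
\[
\xi_p(g,u,v)=\lim_{b\to p}g(b(u),b(v))
\]
depends only on $g\in\cT$ and on $d(u,v)$.

\begin{lem}\label{L:flat}
Flat ultrafilters exist.
\end{lem}

\begin{proof}
Given $N$ and sets $\cA(g_i,u_i,v_i,J_i,\e)$, $1\le i\le k$, we must find a block $b>N$ in all of them. Elements of $\cT$ are uniform limits of bounded Lipschitz functions, so we may assume that every $g_i$ is $C$-Lipschitz. Put $s_i=d(u_i,v_i)$ and take an integer $n>2C\sum_is_i/\e$. Choose disjoint sets $L_i\subset J_i\setminus[1,N]$ of size $n$, let $L$ be their union, and let $N'>\max L$. For $\theta\in[-1,1]^L$ define a block by
\[
b_\theta(w)=\sum_{i=1}^k\sum_{j\in L_i}\theta_j\,d(w,v_i)\,e_j+N'e_{N'},
\]
and put $F_i(\theta)=g_i(b_\theta(u_i),b_\theta(v_i))$.

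Changing the coordinates $(\theta_j)_{j\in L_i}$ by at most $\eta$ leaves $b_\theta(v_i)$ fixed and moves $b_\theta(u_i)$ by at most $s_i\eta$. By Rademacher's theorem, $\sum_{j\in L_i}|\partial_jF_i|\le Cs_i$ almost everywhere. Let $o_{ij}(\theta)$ be the oscillation of $F_i$ on the segment through $\theta$ in direction $j$. Since $o_{ij}(\theta)\le\int_{-1}^1|\partial_jF_i|\,d\theta_j$, the mean of $\sum_{j\in L_i}o_{ij}$ over the cube is at most $2Cs_i$. So there is $\theta$ with
\[
\sum_{i=1}^k\min_{j\in L_i}o_{ij}(\theta)\le\frac{2C}{n}\sum_{i=1}^ks_i<\e.
\]
For $j\in L_i$, varying $\theta_j$ replaces $b_\theta(u_i)$ by the vectors $b_\theta(u_i)^{j,a}$, $|a|\le s_i$, and fixes $b_\theta(v_i)$. Thus $b_\theta$ belongs to all the given sets.
\end{proof}

\begin{prop}\label{P:idem}
There is a flat homogeneous $p\in\Gamma$ with $p+p=p$.
\end{prop}

\begin{proof}
Let $\iota\in\Iso(\U)$ act on blocks by $b\mapsto b\circ\iota^{-1}$. This permutes the sets $\cA(g,u,v,J,\e)$, so it preserves the non-empty compact set of flat ultrafilters. Hence
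\[
K=\{\xi_p:p\text{ flat}\}\subset\R^{\cT\times\U\times\U}
\]
is compact and invariant under $(\iota\xi)(g,u,v)=\xi(g,\iota^{-1}u,\iota^{-1}v)$. For $\xi\in K$, the function $\xi(g,\cdot,\cdot)$ has modulus of continuity at most $\omega_g$. The action on $K$ is therefore jointly continuous. By Theorem \ref{T:Pestov} it has a fixed point $\xi_p$, and then $p$ is homogeneous.

The flat homogeneous ultrafilters thus form a non-empty closed set. It remains to show that it contains $p+q$ whenever it contains $p$ and $q$. Fix $g,u,v$ and put
\[
\tilde g(x,y)=\lim_{b'\to q}g(x+b'(u),y+b'(v)).
\]
Then $\tilde g\in\cT$, and $\tilde g$ depends only on $g$ and $d(u,v)$. Since $\xi_{p+q}(g,u,v)=\xi_p(\tilde g,u,v)$, the ultrafilter $p+q$ is homogeneous. By equicontinuity, the limit defining $\tilde g$ is uniform on compact sets. So if $b\in\cA(\tilde g,u,v,J,\e)$, then $b+b'\in\cA(g,u,v,J,\e)$ for $q$-almost every $b'$, with the same index $j$. As $p$ is flat, so is $p+q$.
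\end{proof}

Fix such a $p$. For a uniformly continuous $h\colon c_{00}\times c_{00}\to\R$ and $\tau=(r,r',s)\in[0,\infty)^3$, define
\[
P_\tau h(x,y)=\lim_{b\to p}h\big(x+T_rb(u),\,y+T_{r'}b(v)\big),\qquad\text{where }d(u,v)=s.
\]
This is well defined because $h$ is bounded on bounded sets and $p$ is homogeneous. We have $\omega_{P_\tau h}\le\omega_h$, and $p+p=p$ gives $P_\tau P_\tau=P_\tau$. Let $\cH_R$ be the set of all functions $P_{\tau_1}\cdots P_{\tau_l}h$, where $l\ge0$, $\tau_i\in[0,R]^3$, and each of the three coordinates of $\tau_i$ is monotone in $i$.

\begin{lem}\label{L:tb}
The set $\cH_R$ is totally bounded for the uniform distance.
\end{lem}

\begin{proof}
Let $c\colon[0,R]\to\U$ be isometric. With $\tau_i=(r_i,r_i',s_i)$,
\[
P_{\tau_1}\cdots P_{\tau_l}h(x,y)=\lim_{b_1\to p}\cdots\lim_{b_l\to p}h\Big(x+\sum_iT_{r_i}b_i(c(0)),\ y+\sum_iT_{r'_i}b_i(c(s_i))\Big),
\]
and we may assume $b_1<\dots<b_l$. Round all coordinates of all $\tau_i$ down to multiples of $\eta>0$. By \eqref{E:trunc} and the disjointness of supports, the function changes by at most $\omega_h(\eta)$, whatever $l$ is. Deleting consecutive repetitions does not change it further. By monotonicity, the remaining sequence has no repetitions at all. There are only finitely many such sequences.
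\end{proof}

\subsection{Construction of the embedding}

\begin{proof}[Proof of Theorem \ref{T:core}]
We use the sets $\cH_R$ associated with $h(x,y)=d(f(x),f(y))$. Fix $\lambda>1$ and $\eta>0$ with $3\lambda^2\le3+\e$ and $\frac12(\lambda^{-1}-4\eta)\ge(2+\e)^{-1}$. When $\delta_f(t)>0$, let $J_t$ be the infinite set of those $j$ for which
\begin{equation}\label{E:J}
\diam\{f(x^{j,a}):|a|\le t\}\ge\lambda^{-1}\delta_f(t)\quad\text{whenever }x\in c_{00},\ \hat x_{j+1}\ge t.
\end{equation}

\noindent\emph{Step 1. Finite-dimensional data.}
We may assume that $E$ is infinite. Let $Z=\{z_0,z_1,\dots\}$ be a dense set of distinct points. Put $Z_m=\{z_0,\dots,z_m\}$, and for $m\ge1$ and $u,v\in E$ put
\[
r_m(u)=d(u,Z_{m-1}),\qquad s_m(u,v)=\max_{z\in Z_m}|d(u,z)-d(v,z)|.
\]
Each coordinate of $\tau_m(u,v)=(r_m(u),r_m(v),s_m(u,v))$ is monotone in $m$. Embedding $\ell_\infty^{m+1}$ into $\U$, we get a map $w_m\colon E\to\U$ with $d(w_m(u),w_m(v))=s_m(u,v)$, which sends bounded sets to totally bounded sets. Let
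\[
R_m=4\diam Z_m,\qquad E_m=\{u\in E:d(u,z_0)\le R_m/2\}.
\]
If $u,v\in E_m$, then $\tau_n(u,v)\in[0,R_m]^3$ for all $n$.

Let $\mu_m$ be the least non-zero distance in $Z_m$. Let $D_m$ be the finite set of integer powers $t$ of $\lambda$ such that $\mu_m/(5\lambda)\le t\le R_m$ and $\delta_f(t)>0$. Choose $\e_n>0$ so that
\begin{equation}\label{E:eps}
\sum_{n\ge m}\e_n\le\eta\,\delta_f(t)\qquad(m\ge1,\ t\in D_m).
\end{equation}

\noindent\emph{Step 2. Choice of the blocks.}
We choose blocks $b_1<b_2<\cdots$ with $N_m:=N(b_m)\ge R_m$, and write $N_0=0$ and
\[
\phi_m(u)=T_{r_m(u)}\,b_m(w_m(u)).
\]
We require the following for all $H\in\cH_{R_m}$, all $u,v\in E_m$, and all $x,y$ of norm at most $R_m$ supported in $[1,N_{m-1}]$.
\begin{itemize}
\item[(a)] $\big|H(x+\phi_m(u),y+\phi_m(v))-P_{\tau_m(u,v)}H(x,y)\big|\le\e_m$.
\item[(b)] If $t\in D_m$ and $t\le\min\{r_m(u),s_m(u,v)\}$, then there is $j\in J_t$ with $N_{m-1}<j<N_m$ such that, for all $|a|\le t$,
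\[
\big|H(x+\phi_m(u)^{j,a},y+\phi_m(v))-H(x+\phi_m(u),y+\phi_m(v))\big|\le\e_m.
\]
\end{itemize}
Suppose $b_1,\dots,b_{m-1}$ have been chosen. By Lemma \ref{L:tb}, the parameter
\[
\zeta=(H,x,y,r,r',w,w')=(H,x,y,r_m(u),r_m(v),w_m(u),w_m(v))
\]
ranges over a totally bounded set. Define $g_\zeta\in\cT$ by $g_\zeta(x',y')=H(x+T_rx',y+T_{r'}y')$. The numbers $g_\zeta(b(w),b(w'))$ and $g_\zeta(b(w)^{j,a},b(w'))$ are uniformly continuous in $\zeta$, uniformly in $b$, $j$ and $a$. Moreover, $T_r(b(w)^{j,a})=(T_rb(w))^{j,a}$ for $|a|\le r$.

It is therefore enough to obtain (a) and (b) with $\e_m/2$ for finitely many $\zeta$. For (b) we take, for each $t\in D_m$, a fine finite net in the set of those $\zeta$ with $t\le\min\{r,d(w,w')\}$. Each instance of (a) holds for $p$-almost every block, by the definition of $P_\tau$. Each instance of (b) holds on
$\cA(g_\zeta,w,w',J_t\setminus[1,N_{m-1}],\e_m/2)\in p$. So $b_m$ exists.

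Put $\Phi(u)=\sum_m\phi_m(u)$. The summands are disjointly supported and $1$-Lipschitz, and $\|\phi_m(u)\|\le r_m(u)\to0$. Hence $\Phi$ is a $1$-Lipschitz map into $c_0$.

\medskip
\noindent\emph{Step 3. The lower estimate.}
Let $u,v\in Z$ with $\Delta=d(u,v)>0$. Let $m$ be least such that both $d(u,Z_m)$ and $d(v,Z_m)$ are less than $\Delta/3$. Take $z,z'\in Z_m$ nearest to $u,v$. Then $\Delta/3<d(z,z')<5\Delta/3$. Consequently $m\ge1$, $3\mu_m/5<\Delta<3\diam Z_m$, and $u,v\in E_m$. Also
\[
s_m(u,v)\ge d(v,z)-d(u,z)>\Delta/3.
\]
By the minimality of $m$, after exchanging $u$ and $v$ if necessary, $r_m(u)\ge\Delta/3$.

Let $t$ be the power of $\lambda$ with $\Delta/(3\lambda)<t\le\Delta/3$, and put $x=\Phi(u)$, $y=\Phi(v)$. We claim that $h(x,y)\ge\delta_f(t)/(2+\e)$. We may assume that $\delta_f(t)>0$, so that $t\in D_m$.

Take $l\ge m$ with $u,v\in Z_l$. Then $\phi_n(u)=\phi_n(v)=0$ for $n>l$. For $m\le n\le l$ put
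\[
H_n=P_{\tau_{n+1}(u,v)}\cdots P_{\tau_l(u,v)}h\in\cH_{R_m}\subset\cH_{R_n},
\]
so that $H_l=h$. Write $x|_n$ for the restriction of $x$ to $[1,N_n]$. Let $j$ be given by (b), applied to $H_m$, $x|_{m-1}$ and $y|_{m-1}$. Let $x'$ be either $x$ or one of the vectors $x^{j,a}$ with $|a|\le t$. Then $\|x'\|,\|y\|\le R_m$, and (a) at stage $n$ gives
\[
\big|H_n(x'|_n,y|_n)-H_{n-1}(x'|_{n-1},y|_{n-1})\big|\le\e_n\qquad(m<n\le l).
\]
Thus $|h(x',y)-H_m(x'|_m,y|_m)|\le\sum_{n>m}\e_n$. Together with (b) and \eqref{E:eps}, this yields
\[
h(x^{j,a},y)\le h(x,y)+2\eta\,\delta_f(t)\qquad(|a|\le t).
\]
Now $j<N_m$ and $x_{N_m}=\min\{N_m,r_m(u)\}\ge t$, so \eqref{E:J} applies. The triangle inequality through $f(y)$ gives
\[
\lambda^{-1}\delta_f(t)\le2h(x,y)+4\eta\,\delta_f(t),
\]
which proves the claim.

Finally, arbitrary distinct $u,v\in E$ are limits of points of $Z$ at distance at least $d(u,v)/\lambda$ from each other. The theorem follows from the continuity of $f\circ\Phi$ and the monotonicity of $\delta_f$.
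\end{proof}

\subsection{Universality from the Schreier hierarchy}
We first record a version for the integer grid.

\begin{cor}\label{C:grid}
Let $f\colon c_{00}(\Z)\to M$ be Lipschitz. Suppose that for every $K$ there are $k\in\N$ and infinitely many $n$ such that
\[
d\big(f(x^{n,0}),f(x^{n,k})\big)\ge K\quad\text{whenever }x\in c_{00}(\Z),\ \hat x_{n+1}\ge k.
\]
Then $M$ is coarsely universal.
\end{cor}

\begin{proof}
Regard $M$ as a subset of $\ell_\infty(M)$, and extend $f$ coordinatewise to a map $\tilde f\colon c_0\to\ell_\infty(M)$ with the same Lipschitz constant $C$. Let $[x]$ be obtained from $x$ by rounding each coordinate towards zero. Then $\|\tilde f(x)-f([x])\|\le C$, so $\delta_{\tilde f}(k)\ge K-2C$ for $K$ and $k$ as above. Hence $\delta_{\tilde f}(t)\to\infty$. For separable $E$, Theorem \ref{T:core} gives a coarse embedding $\tilde f\circ\Phi$ of $E$. The $M$-valued map $u\mapsto f([\Phi(u)])$ is within distance $C$ of it.
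\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Each of the three hypotheses is a condition on $(\gamma_f,\omega_f)$ of the kind allowed in Lemma \ref{L:bound}. So it is satisfied by a map $f$ defined on $c_{00}(\Q)$ in cases (1) and (3), and on $c_{00}(\Z)$ in case (2). In case (2) we apply Corollary \ref{C:grid}. In the other cases $f$ extends by continuity to $\tilde f\colon c_0\to M$, and by density $\delta_{\tilde f}(t)\ge\gamma_f(s)$ for rational $0<s\le t$. The map $\tilde f\circ\Phi$ from Theorem \ref{T:core} is then a bi-Lipschitz, respectively uniform, embedding.
\end{proof}

\section{Universality of Banach spaces via concentration}\label{S:Banach}

Call $(x,x+ke_n)$ a \emph{shielded pair} in $G_k$ if $x\in G_k$, $x_n=0$ and $\hat x_{n+1}=k$. For a Banach space $X$, let $\kappa(X)\in[0,\infty]$ be the supremum of
\[
\inf\{\|f(x)-f(y)\|:(x,y)\text{ is a shielded pair in }G_k\}
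\]
over all $k\in\N$ and all $1$-Lipschitz maps $f\colon G_k\to X$.

\begin{thm}\label{T:kappa}
A Banach space $X$ is coarsely universal if and only if $\kappa(X)=\infty$.
\end{thm}

\begin{proof}
A coarse embedding of $c_{00}(\Z)$ is Lipschitz, and its restrictions to the sets $G_k$ show that $\kappa(X)=\infty$.

Conversely, suppose that $\kappa(X)=\infty$. Choose $2^{-i}$-Lipschitz maps $f_i\colon G_{k_i}\to X$ with $f_i(0)=0$ which separate every shielded pair by at least $i$. Partition $\N$ into infinite sets $L_i=\{n_{i,1}<n_{i,2}<\cdots\}$. For $x\in c_{00}(\Z)$, let $\pi_i(x)\in G_{k_i}$ be the truncation to $[0,k_i]$ of
\[
\big(x_{n_{i,1}},\ \hat x_{n_{i,1}+1},\ x_{n_{i,2}},\ \hat x_{n_{i,2}+1},\ \dots\big).
\]
The maps $\pi_i$ and $F=\sum_if_i\circ\pi_i$ are $1$-Lipschitz.

Let $n\in L_i$ and $\hat x_{n+1}\ge k_i$, and put $y=x^{n,0}$, $z=x^{n,k_i}$. Then $\hat y=\hat z$. Therefore $\pi_j(y)=\pi_j(z)$ for $j\ne i$, while $(\pi_i(y),\pi_i(z))$ is shielded. So $\|F(y)-F(z)\|\ge i$, and Corollary \ref{C:grid} applies.
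\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
If $X$ is coarsely universal, the restrictions of a coarse embedding of $c_{00}(\Z)$ violate \eqref{E:conc} for large $k$, whatever $\alpha$ and $C$ are.

Otherwise $C=\kappa(X)+1$ is finite, and no $1$-Lipschitz map $f\colon G_k\to X$ satisfies $\gamma_f(k)\ge C$. By Lemma \ref{L:bound}, for each $k$ there are only countably many $\alpha$ for which such a map exists on $\Sa(\I_k)$. Any $\alpha$ outside the union of these countable sets satisfies \eqref{E:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Lemma \ref{L:bound} and extension by continuity give a map $f$ with the assumed properties on $B=\{x\in c_0:0\le x_n\le1\text{ for all }n\}$. We may assume $f(0)=0$.

(1) Extend $f$ to $c_0$ by composing with truncation to $[0,1]$. The extension is uniformly continuous and bounded. For odd $i$ let $c_i=2^{-i}$ and $t_i=1/i$. For even $i$ let $c_i=i$, and take $t_i$ so large that $i\,\omega_f(i/t_i)\le2^{-i}$. With the sets $L_i$ from the proof of Theorem \ref{T:kappa}, put
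\[
F(x)=\sum_ic_i\,f\big((x_{n_{i,j}}/t_i)_j\big).
\]
The series $\sum_ic_i\omega_f(t/t_i)$ converges for every $t$, and tends to $0$ with $t$ by dominated convergence. So $F$ is well defined and uniformly continuous on $c_0$. The coordinates in $L_i$ give $\delta_F(t_i)\ge c_i\gamma_f(1)$. Hence $\delta_F$ is positive and tends to infinity, and the map $F\circ\Phi$ from Theorem \ref{T:core} is both a uniform and a coarse embedding.

(2) Say $\gamma_f(t)\ge ct$ with $c>0$. Put $F(x)=\|x^+\|\,f(x^+/\|x^+\|)$, with $F(x)=0$ if $x^+=0$. This map is $3\Lip(f)$-Lipschitz on $c_0$. If $\hat x_{n+1}\ge t$, then the positive parts of $x^{n,0}$ and $x^{n,t}$ have the same norm $R\ge t$. Thus
\[
\|F(x^{n,0})-F(x^{n,t})\|\ge R\,\gamma_f(t/R)\ge ct.
\]
So $\delta_F(t)\ge ct$, and Theorem \ref{T:core} applies.

For the last assertion, apply (1) to the closed linear span of a uniform copy of $c_0$.
\end{proof}

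\begin{rem}
Theorem \ref{T:B} does not extend to metric targets. The subset $\{(k^2,x):k\in\N,\ x\in G_k\}$ of $\R\times c_0$ contains every $G_k$ isometrically, but it contains no coarse copy of $\Z$.

It is also essential that $\gamma_f$ involves the gaps inside the support of $x$. For $x\in c_{00}([0,1])$ put $f(x)=(\hat x_n-\hat x_{n+1})_n\in\ell_2$. Since $\|f(x)\|_1\le1$ and $\|f(x)-f(y)\|_\infty\le2\|x-y\|$, we have $\|f(x)-f(y)\|_2^2\le4\|x-y\|$. Moreover, $\|f(x+e_n)-f(x)\|_2\ge1$ for all $n$ beyond the support of $x$. Yet $\ell_2$ is not coarsely universal.
\end{rem}

\section{Coarse universality of extensions and unconditional sums}

\subsection{A Ramsey property of the bounded grids}
Fix $k\in\N$. An ordered pair $(x,y)$ in $G_k$ is \emph{split} if $x\ne y$, $\hat x=\hat y$, and $(x_n,y_n)=(0,k)$ at the first index $n$ where they differ. Shielded pairs are split. The next lemma uses the technique of coding a universal structure by words and applying Theorem \ref{T:CS}, which comes from Hubi\v cka \cite{Hub}; see \cite{BRHK} for its use in metric geometry.

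\begin{lem}\label{L:Ramsey}
For every finite coloring $c$ of $G_k\times G_k$ there are an isometric embedding $\Psi\colon G_k\to G_k$ and colors $c_1,c_2$ such that:
\begin{enumerate}
\item $c(\Psi x,\Psi y)=c_1$ for every split pair $(x,y)$;
\item if $\|x-y\|\le1$, then some $z\in G_k$ within distance $1$ of both $\Psi x$ and $\Psi y$ satisfies $c(\Psi x,z)=c(\Psi y,z)=c_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Our alphabet consists of \emph{values} $a$ and \emph{heights} $\bar a$, for $a\in\I_k$. To an infinite word $w$ containing $\bar0$ we associate $\nu(w)\in G_k$ as follows. If $w_i$ is a height, then $\nu(w)_i=0$. If $w_i$ is a value, then $\nu(w)_i$ is the minimum of $w_i$ and of all heights preceding it. If two such words have their heights in the same positions and differ by at most $s$ in each position, then their images are at distance at most $s$.

List the pairs $(a_i,a_i')\in\I_k^2$ with $|a_i-a_i'|\le1$. List also the $1$-Lipschitz maps $\varphi_i\colon\I_k\to\I_k$. Define finite words of values by $P=(a_i)_i$, $P'=(a_i')_i$ and $V(a)=(\varphi_i(a))_i$. For $r\in\I_k$, let $H(r)$ and $H'(r)$ be the words of heights given by
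\[
\big(\max\{r,k-\lceil i/2\rceil\}\big)_{i=0}^{2k}\quad\text{and}\quad\big(\max\{r,k-\lfloor i/2\rfloor\}\big)_{i=0}^{2k}.
\]
For $x\in G_k$ form the concatenations
\begin{align*}
W(x)&=P\,H(\hat x_1)\,V(x_1)\,H(\hat x_2)\,V(x_2)\cdots,\\
W'(x)&=P'\,H'(\hat x_1)\,V(x_1)\,H'(\hat x_2)\,V(x_2)\cdots.
\end{align*}
The \emph{pattern} of a pair of words $(w,w')$ is the list of the distinct pairs $(w_i,w_i')$, in order of first appearance.

First, the pairs $(W(x),W(y))$ with $(x,y)$ split all have the same pattern. Let $n$ be the first index where $x$ and $y$ differ, so that $\hat x_i=\hat y_i=k$ for $i\le n$. The word $P$ supplies all diagonal pairs of values, and $(\bar k,\bar k)$ comes next. Nothing new appears until $(V(x_n),V(y_n))=(V(0),V(k))$, which supplies all remaining pairs of values in a fixed order. The pairs $(\bar j,\bar j)$ for $j=k-1,\dots,0$ then appear in this order.

Second, the pairs $(W(x),W'(x\vee y))$ with $\|x-y\|\le1$ all have the same pattern, where $x\vee y$ is the coordinatewise maximum. The words $P,P'$ supply every pair of values that can occur. The heights come from pairs $(H(r),H'(r'))$ with $r'\in\{r,r+1\}$. Such a pair runs through the list
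\[
(k,k),\ (k-1,k),\ (k-1,k-1),\ \dots,\ (0,1),\ (0,0)
\]
as far as $(r,r')$ and then stays there. Eventually $r=r'=0$, so the whole list appears, in this order.

A pair of words with pattern $\Lambda=(\Lambda_1,\dots,\Lambda_l)$ is $(\Lambda_{\pi(i)})_i$ for a unique rigid surjection $\pi\colon\N\to\{1,\dots,l\}$. Both our patterns contain $(\bar0,\bar0)$, so $c(\nu(w),\nu(w'))$ is a locally constant function of $\pi$. Apply Theorem \ref{T:CS} to the two patterns in succession. We obtain a rigid surjection $\sigma\colon\N\to\N$ such that $c(\nu(w\circ\sigma),\nu(w'\circ\sigma))$ takes a single value $c_1$ on the first pattern and a single value $c_2$ on the second.

Put $\Psi x=\nu(W(x)\circ\sigma)$. Then (1) holds, and (2) holds with $z=\nu(W'(x\vee y)\circ\sigma)$. The map $\Psi$ is $1$-Lipschitz. By rigidity, the coordinate of $\nu(w\circ\sigma)$ at $\min\sigma^{-1}(i)$ is $\nu(w)_i$. All heights preceding $V(x_n)$ are at least $x_n$, and one of the maps $\varphi_i$ is the identity. So $x_n$ appears as a coordinate of $\Psi x$, in a position independent of $x$. Hence $\Psi$ is isometric.
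\end{proof}

For $x\in G_k$ put
\[
x^\circ=(0,k,x_1,x_2,\dots),\qquad x^\bullet=(k,k,\hat x_1,\hat x_2,\dots).
\]
The first map is isometric, the second is $1$-Lipschitz, and the pair $(x^\circ,x^\bullet)$ is always split.

\begin{cor}\label{C:hull}
For every $1$-Lipschitz map $g$ from $G_k$ into a Banach space $X$, there is an isometric embedding $\Psi\colon G_k\to G_k$ such that
\[
\|g(\Psi x^\circ)-g(\Psi x^\bullet)\|\le\kappa(X)+1\qquad(x\in G_k).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{L:Ramsey} to $c(x,y)=\lfloor\|g(x)-g(y)\|\rfloor$. The map $g\circ\Psi$ separates every shielded pair by at least $c_1$, so $c_1\le\kappa(X)$. It separates every split pair by less than $c_1+1$.
\end{proof}

\subsection{The three-space property}

\begin{proof}[Proof of Theorem \ref{T:D}(1)]
Let $f\colon c_{00}(\Z)\to X$ be a $1$-Lipschitz coarse embedding, and let $Q\colon X\to X/Y$ be the quotient map. Suppose that $X/Y$ is not coarsely universal. By Theorem \ref{T:kappa}, $C=\kappa(X/Y)+2$ is finite. Fix $k$, and let $\Psi$ be given by Corollary \ref{C:hull} for $Q\circ f|_{G_k}$. The map
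\[
F(x)=f(\Psi x^\circ)-f(\Psi x^\bullet)
\]
is $2$-Lipschitz on $G_k$, and $\|QF(x)\|<C$. Choose $\tilde F(x)\in Y$ within distance $C$ of $F(x)$. Then $\Lip(\tilde F)\le2+2C$.

If $(x,y)$ is shielded, then $x^\bullet=y^\bullet$ and $\|\Psi x^\circ-\Psi y^\circ\|=k$. Hence $\|\tilde F(x)-\tilde F(y)\|\ge\rho_f(k)-2C$. It follows that
\[
\kappa(Y)\ge\frac{\rho_f(k)-2C}{2+2C}
\]
for all $k$. By Theorem \ref{T:kappa}, $Y$ is coarsely universal.
\end{proof}

\subsection{Unconditional sums}
Theorem \ref{T:D}(2) follows from Theorem \ref{T:kappa} and the next result, applied with $U=\ell_p$ and $X_i=X$.

\begin{thm}
Let $U$ be a Banach space with a normalized $1$-unconditional basis and no subspace isomorphic to $c_0$, and let $(X_i)$ be a sequence of Banach spaces. Then $(\sum_iX_i)_U$ is coarsely universal if and only if $\sup_i\kappa(X_i)=\infty$.
\end{thm}

\begin{proof}
The sum contains each $X_i$ isometrically, so sufficiency follows from Theorem \ref{T:kappa}. Suppose that $K=\sup_i\kappa(X_i)<\infty$, and let $f=(f_i)$ be a $1$-Lipschitz map from $G_k$ into the sum. It is enough to bound $\rho_f(k)$ independently of $k$ and $f$.

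We first reduce to finitely many summands. The map $g\colon G_k\to U$ given by $g(x)=(\|f_i(x)\|)_i$ is $1$-Lipschitz, and $\kappa(U)<\infty$ by Theorems \ref{T:Kalton} and \ref{T:kappa}. Let $\Psi_0$ be given by Corollary \ref{C:hull} for $g$. For $\bar m\in[\N]^k$ put $s_{\bar m}=\sum_{j=1}^k\mathbf 1_{[1,m_j]}\in G_k$. The map $\bar m\mapsto g(\Psi_0s_{\bar m}^\bullet)$ is $1$-Lipschitz on the interlacing graph. So there is an infinite $\M\subset\N$ such that the image of $[\M]^k$ has diameter at most $C_U$.

Let $B(r)=(\min\{r,k\},\min\{r,k-1\},\dots,\min\{r,1\})$. Define an isometric embedding $\Sigma\colon G_k\to G_k$ by writing the sequence
\[
B(k),\ x_1,\ B(\hat x_1),\ x_2,\ B(\hat x_2),\ \dots
\]
along $\M$, with zeros elsewhere. For $1\le j\le k$, the last entry that is at least $j$ is the entry $\min\{r,j\}$ of the last word $B(r)$ with $r\ge j$. These $k$ positions are distinct elements of $\M$. Hence $\widehat{\Sigma x}=s_{\bar m}$ for some $\bar m\in[\M]^k$. The isometric embedding $\Theta x=\Psi_0((\Sigma x)^\circ)$ therefore satisfies
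\[
\diam g(\Theta G_k)\le C:=2\kappa(U)+2+C_U.
\]
Choose $n$ so that the part of $g(\Theta0)$ beyond coordinate $n$ has norm at most $1$. Then
\begin{equation}\label{E:tail}
\|(f_i(\Theta x))_{i>n}\|\le C+1\qquad(x\in G_k).
\end{equation}

Now apply Lemma \ref{L:Ramsey} to the finite coloring
\[
c(x,y)=\Big(\tfrac1n\big\lfloor n\|f_i(\Theta x)-f_i(\Theta y)\|\big\rfloor\Big)_{i\le n}\in U.
\]
We obtain $\Psi$ and colors $c_1=(a_i)_{i\le n}$, $c_2=(b_i)_{i\le n}$. Since $c_2$ is the color of a pair at distance at most $1$, we have $\|c_2\|_U\le1$. By part (2) of the lemma, $f_i\circ\Theta\circ\Psi$ is $2(b_i+1/n)$-Lipschitz. By part (1), it separates every shielded pair by at least $a_i$. Thus $a_i\le2K(b_i+1/n)$, and $\|c_1\|_U\le4K$.

Let $(x,y)$ be any split pair. The points $\Theta\Psi x$ and $\Theta\Psi y$ are at distance $k$, and \eqref{E:tail} gives
\[
\rho_f(k)\le\|f(\Theta\Psi x)-f(\Theta\Psi y)\|\le4K+1+2(C+1).\qedhere
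\]
\end{proof}

The reduction to finitely many summands uses the atoms of $U$. It leaves open the coarse analogue of Kwapie\'n's theorem \cite{Kwa} on copies of $c_0$ in $L_p(X)$.

\begin{prob}
Let $1\le p<\infty$. If $L_p([0,1];X)$ is coarsely universal, must $X$ be coarsely universal?
\end{prob}

\begin{thebibliography}{BLMS21}

\bibitem[Aha74]{Aha} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem[Aus16]{Aus} T. Austin, \emph{On the failure of concentration for the $\ell_\infty$-ball}, Israel J. Math. \textbf{211} (2016), 221--238.

\bibitem[BLMS21]{BLMS} F. Baudier, G. Lancien, P. Motakis and Th. Schlumprecht, \emph{Coarse and Lipschitz universality}, Fund. Math. \textbf{254} (2021), 181--214; arXiv:2004.04806.

\bibitem[BR23]{BR} F. Baudier and C. Rosendal, \emph{Abstract embeddability ranks}, arXiv:2305.13505.

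\bibitem[BP58]{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

\bibitem[BRHK25]{BRHK} T. Bice, N. de Rancourt, J. Hubi\v cka and M. Kone\v cn\'y, \emph{Oscillation stability by the Carlson--Simpson theorem}, arXiv:2501.18552.

\bibitem[Bou80]{Bou} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. \textbf{79} (1980), 241--246.

\bibitem[Bra18]{Bra} B. M. Braga, \emph{On weaker notions of nonlinear embeddings between Banach spaces}, J. Funct. Anal. \textbf{274} (2018); arXiv:1607.06127.

\bibitem[BS17]{BS} B. M. Braga and A. Swift, \emph{Coarse embeddings into superstable spaces}, arXiv:1704.04468.

\bibitem[CS84]{CS} T. J. Carlson and S. G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. \textbf{53} (1984), 265--290.

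\bibitem[Gow92]{Gow} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem[Hub20]{Hub} J. Hubi\v cka, \emph{Big Ramsey degrees using parameter spaces}, arXiv:2009.00967.

\bibitem[JKS25]{JKS} S. Jackson, C. Krause and B. Sar\i, \emph{On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561.

\bibitem[Kal07]{Kal} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem[Kec95]{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kwa74]{Kwa} S. Kwapie\'n, \emph{On Banach spaces containing $c_0$}, Studia Math. \textbf{52} (1974), 187--188.

\bibitem[MN08]{MN} M. Mendel and A. Naor, \emph{Metric cotype}, Ann. of Math. (2) \textbf{168} (2008), 247--298.

\bibitem[Ope26]{OAI} OpenAI, \emph{Bi-Lipschitz absorption of $c_0$ without a linear copy of $c_0$}, preprint, 2026, github.com/openai/math.

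\bibitem[Pes02]{Pes} V. Pestov, \emph{Ramsey--Milman phenomenon, Urysohn metric spaces, and extremely amenable groups}, Israel J. Math. \textbf{127} (2002), 317--357; corrigendum, \textbf{145} (2005), 375--379.

\bibitem[Ros17]{Ros} C. Rosendal, \emph{Equivariant geometry of Banach spaces and topological groups}, Forum Math. Sigma \textbf{5} (2017), e22.

\bibitem[Sar26]{Sar} B. Sar\i, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.

\bibitem[Tod10]{Tod} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
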